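# Nilsolitons induced by coclosed G₂-structures: the classification in every nilpotency step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all seven-dimensional nilpotent Lie algebras that carry a coclosed G₂-structure whose metric is a nilsoliton. The answer was known in step two. In step at least three there are exactly 29 such algebras and two one-parameter families. We also show that in step at least three almost no metric is induced by a coclosed G₂-structure.

## 1. Introduction

Let $\mathfrak n$ be a real nilpotent Lie algebra of dimension seven. A G₂-structure $\varphi\in\Lambda^3\mathfrak n^*$ is *coclosed* if $d{*}\varphi=0$. An inner product is a *nilsoliton* if its Ricci operator lies in $\mathbb R\,\mathrm{Id}+\mathrm{Der}(\mathfrak n)$. We use Gong's names [G] for indecomposable algebras, and the names $\mathfrak n_i$ of [BFF] for decomposable ones.

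**Known results.**

- Bagaglini, Fernández and Fino [BFF] proved that every 2-step algebra except 27A and 27B has a coclosed G₂-structure inducing a nilsoliton. The two exceptions have no coclosed G₂-structure. They also showed that the nilsoliton of the 3-step algebra $\mathfrak n_8$ is not induced by one.
- Del Barco, Moroianu and Raffero [BMR, Theorem 1.1] proved that on a 2-step algebra other than 27A and 27B, *every* metric is induced by a coclosed G₂-structure.
- Existence in higher step, with no condition on the metric, is studied in [B, BGM, BP]. The nilsoliton problem is proposed at the end of [B]. Its analogue for closed G₂-structures was solved in [FFM].

To my knowledge, the example $\mathfrak n_8$ is the only earlier result on the coclosed nilsoliton problem beyond step two. We solve the problem completely.

**Theorem A.** *A seven-dimensional nilpotent Lie algebra of step at least three has a coclosed G₂-structure inducing a nilsoliton if and only if it is isomorphic to an algebra in Table 1. The table contains nineteen algebras and two one-parameter families of step 3, seven algebras of step 4, two of step 5 and one of step 6.*

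**Theorem B.** *If $\mathfrak n$ has step at least three, the metrics induced by coclosed G₂-structures form a set of measure zero. Hence every metric on $\mathfrak n$ is so induced if and only if $\mathfrak n$ has step at most two and is not 27A or 27B.*

**Corollary C.** *A six-dimensional nilpotent Lie algebra $\mathfrak h$ has a half-flat SU(3)-structure inducing a nilsoliton if and only if it has step at most two or $\mathfrak h\oplus\mathbb R$ is one of $\mathfrak n_9,\mathfrak n_{11},\mathfrak n_{13},\mathfrak n_{14},\mathfrak n_{16},\mathfrak n_{20},\mathfrak n_{23}$.*

Throughout, $de^1=de^2=0$, and an algebra is written as $(de^3,\dots,de^7)$. In such lists $ij$ means $e^{ij}=e^i\wedge e^j$, and $ij_m$ means $\sqrt m\,e^{ij}$. Each of the following forms is obtained from the standard G₂-form by a signed permutation of the basis, so each induces $\sum(e^i)^2$:

$$\begin{aligned}
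\varphi_1&=-127+135+146-236+245+347-567,\\
\varphi_2&=126-134-157-235+247+367-456,\\
\varphi_3&=127-136+145-235-246-347+567,\\
\varphi_4&=-126+135+147-237+245+346+567,\\
\varphi_5&=123-145+167-247+256-346-357,\\
\varphi_6&=125+137-146+236+247-345+567,\\
\varphi_7&=125+134+167-236+247-357-456,\\
\varphi_8&=124+135+167+236-257+347-456,\\
\varphi_9&=124+137+156-236+257+345-467.
\end{aligned}$$

**Table 1.** The basis is orthonormal. The constant $K$ is defined in §2.

| step | name | $(de^3,\dots,de^7)$ | $K$ | form |
|---|---|---|---|---|
| 3 | $\mathfrak n_9$ | $(12_4,0,0,23_3+45_3,0)$ | 12 | $\varphi_5$ |
| 3 | $\mathfrak n_{11}$ | $(0,12_3,13_3,0,24_4)$ | 12 | $\varphi_7$ |
| 3 | $\mathfrak n_{13},\mathfrak n_{14}$ | $(0,12,13,0,24\mp35)$ | 4 | $\varphi_7$ |
| 3 | 137A, 137A₁ | $(0,0,12_2+34_2,14_2\mp23_2,15_3+36_3)$ | 12 | $\varphi_6$ |
| 3 | 137C | $(0,0,12_4,14_4+23_4,16_5-35_5)$ | 20 | $\varphi_6$ |
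| 3 | 147B | $(0,12_8,13_8,0,14_5+26_5+35_9)$ | 37 | $\varphi_7$ |
| 3 | 147E, $0<q\le1$ | $(0,12,13_{1+q},23_q,16_q+25_{1+q}+34)$ | $4+4q$ | $\varphi_8$ |
| 3 | 147E₁, $0<q<1$ | $(0,12,-13,23_{2q},16_{2q}-q(25+34)+\sqrt{1-q^2}\,(24-35))$ | $4+4q$ | $\varphi_8$ |
| 3 | 157 | $(12_4,0,0,0,16+23_3+45_3)$ | 13 | $\varphi_5$ |
| 3 | 247A | $(0,12,13,-14,-15)$ | 5 | $\varphi_3$ |
| 3 | 247D | $(0,12_5,13_4,14_4,25_5+34_4)$ | 20 | $\varphi_1$ |
| 3 | 247F | $(0,12_3,13_3,24_2+35_2,24_2-35_2)$ | 12 | $\varphi_7$ |
| 3 | 247F₁ | $(0,12_3,13_3,24_2-35_2,25_2+34_2)$ | 12 | $\varphi_8$ |
| 3 | 247J | $(0,12_3+23,13_4,15_3+35,25_3+34_4)$ | 17 | $\varphi_9$ |
| 3 | 247N | $(0,12_5,13_5,23_9,14_8+26_8)$ | 37 | $\varphi_7$ |
| 3 | 257A | $(12,0,0,13-24,15)$ | 5 | $\varphi_1$ |
| 3 | 257C | $(12_3,0,0,13_4+24,25_3)$ | 13 | $\varphi_3$ |
| 3 | 257F | $(12_4,0,0,23_3+45_3,24)$ | 13 | $\varphi_5$ |
| 3 | 357A | $(0,12_3,13_3,23,24_4)$ | 13 | $\varphi_7$ |
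| 4 | $\mathfrak n_{16}$ | $(12_3,0,13_4,0,15_3)$ | 12 | $\varphi_1$ |
| 4 | $\mathfrak n_{20}$ | $(12_5,0,13_4+24_4,0,15_5+34_4)$ | 20 | $\varphi_1$ |
| 4 | $\mathfrak n_{23}$ | $(12,0,13,23,15)$ | 4 | $\varphi_1$ |
| 4 | 2357A | $(12_4,0,13_3+24_3,13-24,15_4+34_3)$ | 17 | $\varphi_1$ |
| 4 | 2357C | $(12_3,0,13_2+24_2,23_2,15_3+34_2)$ | 12 | $\varphi_1$ |
| 4 | 2457A | $(12_3,0,13_4,14,15_3)$ | 13 | $\varphi_1$ |
| 4 | 2457M | $(12_2,13_3,23_3,14_2,15_2+24_2)$ | 12 | $\varphi_2$ |
| 5 | 12357A | $(12,0,13+24,15+34,16-45)$ | 5 | $\varphi_4$ |
| 5 | 12457H | $(12,13,23,15+24,16+34)$ | 5 | $\varphi_3$ |
| 6 | 123457A | $(12_5,13_8,14_9,15_8,16_5)$ | 37 | $\varphi_3$ |

In step three we use Gong's list and nine non-existence results from [FC]. In step at least four we use no classification of seven-dimensional algebras.

## 2. Tools

### 2.1 The coclosed condition

For covectors put $[\xi\eta\zeta]=\langle\varphi,\xi\wedge\eta\wedge\zeta\rangle=\langle\xi\times\eta,\zeta\rangle$. Inside brackets, $i$ stands for $e^i$. Extend $(\xi\wedge\eta)^\times=\xi\times\eta$ linearly to 2-forms. Recall that $|\xi\times\eta|=|\xi\wedge\eta|$.

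**Lemma 1.** *The form $\varphi$ is coclosed if and only if it is orthogonal to all exact 3-forms, that is,*
$$E_{ij}:\qquad\langle\varphi,de^i\wedge e^j\rangle=\langle\varphi,e^i\wedge de^j\rangle\qquad\text{for all }i,j.$$
*Equivalently, the map $\Gamma(\xi)=(d\xi)^\times$ is symmetric.*

*Proof.* Since $\mathfrak n$ is unimodular, all 6-forms are closed. Hence $d\beta\wedge*\varphi=-\beta\wedge d{*}\varphi$ for every 2-form $\beta$. ∎

**Lemma 2.** *Let $e^1,\dots,e^7$ be orthonormal with $[123]=[124]=[134]=0$. Put $t=[234]$, $n_i=e^1\times e^i$ and $n_i^k=[1ik]$. Then $n_2,n_3,n_4$ is an orthonormal basis of $\langle e^5,e^6,e^7\rangle$. There is $s$ with $s^2+t^2=1$ such that, for $k,l\in\{5,6,7\}$ and $i\in\{2,3,4\}$,*
$$[23k]=sn_4^k,\quad[24k]=-sn_3^k,\quad[34k]=sn_2^k,\quad[1kl]=0,\quad[i56]=-\delta tn_i^7,$$
*where $\delta=\det(n_i^k)=\pm1$.*

*Proof.* The map $e^1\times$ is an orthogonal complex structure on $(e^1)^\perp$, and $\langle e^2,e^3,e^4\rangle$ is Lagrangian. Therefore
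$$\varphi=e^1\wedge\sum_{j=2}^4e^j\wedge n_j+\mathrm{Re}\big((t-\mathrm is)(e^2+\mathrm in_2)\wedge(e^3+\mathrm in_3)\wedge(e^4+\mathrm in_4)\big)$$
with $|t-\mathrm is|=1$. Expanding gives the formulas. ∎

We use $s,t,n_i$ without comment once the hypothesis of Lemma 2 holds.

**Lemma 3** (compare [BFF, §3]). *In any basis, orthonormal or not, each of the following is impossible:*

1. *$[12k]=0$ for all $k$;*
2. *$[1ij]=0$ for $2\le i<j\le5$;*
3. *$[ijk]=0$ for $i,j,k\le4$, and $[125]=[135]=[235]=0$.*

*Proof.* The conditions are preserved by Gram–Schmidt. The first says $e^1\times e^2=0$. The second gives a four-dimensional isotropic subspace of a six-dimensional symplectic space. The third gives $n_2^5=n_3^5=n_4^5=0$ in Lemma 2. ∎

### 2.2 Nilsolitons

We use three known facts.

**(N1)** A nilsoliton is unique up to automorphism and scaling. On a nonabelian algebra, $2\,\mathrm{Ric}=D-K\,\mathrm{Id}$, where $K>0$ and $D$ is a symmetric positive definite derivation [H, L].

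**(N2)** A basis is *nice* if each $e^{ij}$ occurs in at most one $de^k$, and the monomials of each $de^k$ have disjoint indices. If an algebra with a nice basis has a nilsoliton, it has one for which that basis is orthogonal. See [N, Theorem 3] and its restatement in [FC, §2].

**(N3)** Every nilpotent Lie algebra of dimension at most six has a nilsoliton [W]. So the nilsoliton of $\mathfrak h\oplus\mathbb R$ may be taken to be an orthogonal product.

By (N1), we may test any one nilsoliton on a given algebra.

In an orthonormal basis the Ricci tensor is given by
$$\rho_{ij}:=2\,\mathrm{Ric}_{ij}=\langle de^i,de^j\rangle-\sum_k\langle\iota_ide^k,\iota_jde^k\rangle,\qquad\rho_i:=\rho_{ii}.\tag{1}$$

A *homogeneous basis* is an orthonormal eigenbasis of $D$. Its *weights* $w_i>0$ are the eigenvalues, up to a common factor. A monomial $e^{ij}$ can occur in $de^k$ only if $w_k=w_i+w_j$. In a homogeneous basis:

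- $\rho_{ij}=0$ for $i\ne j$.
- $\rho_i=\kappa w_i-K$ for some $\kappa>0$. Thus $w_k=w_i+w_j$ gives $\rho_k-\rho_i-\rho_j=K$, and $w_i+w_j=w_k+w_l$ gives $\rho_i+\rho_j=\rho_k+\rho_l$.
- $\sum w_i\rho_i=0$, by (1). So the weights determine $\rho=(\rho_1,\dots,\rho_7)$ up to scaling the metric: $\rho_i$ is proportional to $w_i\sum_jw_j-\sum_jw_j^2$.

Conversely, suppose $(\rho_{ij})$ is diagonal and $\rho_k-\rho_i-\rho_j$ has the same value $K$ for every monomial $e^{ij}$ of every $de^k$. Then the metric is a nilsoliton. Every explicit nilsoliton in this paper is checked by this test.

### 2.3 Existence in Theorem A

In each row of Table 1, the test holds with the stated $K$, and $\Gamma$ is symmetric for the stated form. Both checks are direct substitutions.

For example, 2357A has $\rho=(-12,-8,-3,-7,2,2,7)$, which gives $K=17$. The nonzero values of $\Gamma$ are
$$\Gamma e^3=-2e^7,\qquad\Gamma e^5=2\sqrt3e^5,\qquad\Gamma e^7=-2e^3+\sqrt3e^7.$$

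In §§3–6 we assume that $\varphi$ is coclosed and induces a nilsoliton, and we show that $\mathfrak n$ is in the table.

## 3. Step three

There are 14 decomposable 3-step algebras. Gong's list [G] has 52 indecomposable 3-step entries, two of which are families. Table 1 contains 21 of these 66 entries.

Nine further entries have no nilsoliton [FC]: 137B, 137B₁, 137D, 147A, 147A₁, 147D, 247P, 247P₁ and 247Q.

The next 24 have no coclosed G₂-structure at all (see also [BFF, BGM]). In each, all the monomials in the indicated part of Lemma 3 are exact.

- *Part 1.* These are $(12,0,\alpha,\beta,\gamma)$ with $(\alpha,\beta,\gamma)$ equal to $(13,0,0)$, $(13,14,0)$, $(13,23,0)$, or $(13+\epsilon24,23+14,0)$ for $\epsilon=0,\pm1$; also 357B, with $(13,23,14)$, and 357C, with $(13+24,23,14)$.
- *Part 2.* These are $(12,0,0,\alpha,\beta)$ with $(\alpha,\beta)$ equal to $(13,45)$, or to $(13,14+25)$, $(13+24,14+25)$, $(13+45,24)$, $(13+45,15+24)$, $(13+24,45)$, $(13,23+45)$, $(13+24,23+45)$. The last seven are 257B, D, E, G, H, K, L.
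- *Part 3.* These are $(0,12,13,\alpha,\beta)$ with $(\alpha,\beta)$ equal to $(14,24\mp35)$, $(24,14+35)$, $(14+24\pm35,25+34)$, $(14+35,25+34)$, $(14+23,24\mp35)$. They are 247E, E₁, G, H, H₁, K, R, R₁.

Twelve algebras remain. We use orthonormal bases for their nilsolitons.

**(a) $\mathfrak n_8=(12_2,0,13_2+24,0,0)$.** The equations $E_{25},E_{34},E_{36},E_{37}$ give $e^1\times e^2=\pm e^5$. Then $E_{35}$ gives $|[234]|=\sqrt2$, which is impossible.

**(b) 257I and 257J₁.** The nilsolitons are $(12_3,12,0,13+14_3+\epsilon25,15+23_4)$ with $\epsilon=0,1$ [FC]. The equations $E_{17},E_{34},E_{35},E_{57}$ give $[123]=[124]=[125]=[235]=0$. Then $E_{36},E_{46},E_{37}$ give $2[126]=-\epsilon[245]$ and $\sqrt3[127]=-[135]$. Hence $|e^1\times e^2|^2\le\frac14+\frac13$, a contradiction.

**(c) 257J $=(12_4,0,0,13_3+24_2,15_2+23_3)$.** Again $[123]=[124]=[125]=0$. The equations $E_{36},E_{47}$ give $[126]^2=\frac13[145]^2$. The equations $E_{37},E_{56}$ give $[127]^2=\frac13[245]^2$. Hence $|e^1\times e^2|<1$.

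In the other cases the basis is nice, with $de^4=ae^{12}$ and $de^5=be^{13}$. So $[123]=0$ and $a[125]=b[134]$.

**(d) $de^6=ce^{14}+c'e^{23}$ with $c\neq0$.** Here $E_{26},E_{36}$ give $[124]=[134]=[125]=0$.

- For $\mathfrak n_{12}=(0,12_2,13,14_2+23,0)$, $E_{47}$ gives $n_2=\pm e^6$. Then $E_{46}$ gives $|t|=\sqrt2$.
- For 247L $=(0,12_2,13_3,14_2+23_3,15_4)$, $E_{37},E_{57}$ give $n_3=\pm e^6$. So $n_2=\pm e^7$ and $n_4=\pm e^5$, and $E_{47}$ gives $\sqrt2=2$.
- For 247B ($c'=0$) and 247M ($c'\ne0$) we have $de^7=fe^{35}$. Since $[345]=sn_2^5=0$, the equations $E_{17},E_{47},E_{57}$ give $[135]=[127]=[137]=0$. So $n_2$ and $n_3$ are both $\pm e^6$.

All three conclusions are impossible.

**(e) $de^6=ce^{14}+c'e^{35}$ and $de^7=fe^{15}+ge^{23}$.** The algebras $\mathfrak n_{15}$, 247C and 247O have, respectively,
$$(a^2,b^2,c^2,c'^2,f^2,g^2)=(3,2,2,3,0,0),\quad(8,8,5,9,5,0),\quad(6,5,5,6,3,3).$$
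The equations $E_{16},E_{36}$ give $[135]=[134]=[125]=0$. Apply Lemma 2 with the indices 4 and 5 exchanged, so that $t=[235]$. The equations $E_{26},E_{56},E_{57}$ read
$$c[124]=c't,\qquad b[136]=c[145],\qquad b[137]=gt.$$
Since $[124]^2+[145]^2=[136]^2+[137]^2=1$, we get $b^2-c^2=(g^2-c'^2)t^2$. This excludes 247C and gives $t=0$ for the other two. Then $n_5=\pm e^4$, $n_3=\pm e^6$ and $n_2=\pm e^7$. Now $E_{47}$ gives $|a|=|f\pm g|$, which is false.

**(f) 247I.** Here $de^6=ce^{25}+c'e^{34}$ and $de^7=fe^{35}$, with $cb=c'a\neq0$. The equations $E_{16},E_{17},E_{26},E_{27},E_{57}$ give
$$[125]=[134]=[135]=[234]=[235]=[137]=0.$$
With Lemma 2 applied as in (e), we get $t=0$, $n_3=\pm e^6$, $n_5=\pm e^7$ and $n_2=\pm e^4$. Thus $[127]=0$ and $[345]=\pm1$, contradicting $E_{47}$.

This proves Theorem A in step three.

## 4. Step at least four: two generators

Put $V_0=0$, $V_{k+1}=\{\xi:d\xi\in\Lambda^2V_k\}$ and $U_k=V_k\cap V_{k-1}^\perp$. The $V_k$ are the annihilators of the lower central series, so the $U_k$ are $D$-invariant. We have $dU_k\subset\sum_{i+j\le k}U_i\wedge U_j$. For $k\geq2$, the $U_1\wedge U_{k-1}$ component of $d$ is injective on $U_k$. The *type* of $\mathfrak n$ is $(\dim U_1,\dim U_2,\dots)$.

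Suppose $U_2=\langle e^3\rangle$. Then $d^2=0$ on $U_3$ forces $de^3$ to be decomposable, say $de^3=ae^{12}$. The leading part of $dU_3$ lies in $\langle e^{13},e^{23}\rangle$. If also $\dim U_3=1$, then $d^2=0$ gives $\dim U_4=1$.

So the possible types in step at least four are
$$(2,1,1,1,2),\quad(2,1,1,1,1,1),\quad(2,1,2,2),\quad(2,1,2,1,1),$$
$$(3,1,2,1),\quad(3,2,1,1),\quad(4,1,1,1),\quad(3,1,1,1,1).$$

For each type we take a homogeneous basis adapted to the $U_k$. We omit monomials whose weight is necessarily too small. "Jacobi" means $d^2=0$.

### 4.1 Types $(2,1,1,1,\dots)$

We have
$$de^3=ae^{12},\qquad de^4=be^{13},\qquad de^5=ce^{14}+c'e^{23},$$
$$de^6=pe^{15}+p'e^{24}+qe^{25}+q'e^{34}+re^{23},$$
with $abc\ne0$, $(p,q)\ne0$, $pc'=p'b$ and $qc=-q'a$.

The equations $E_{24},E_{34},E_{35},E_{45}$ give
$$[123]=[124]=0,\qquad a[125]=-c[134],\qquad b[135]=c'[234].$$
The equations $E_{16},E_{26}$ give $q[125]=-q'[134]$ and $p[125]=q'[234]$. Whether or not $q=0$, it follows that $[125]=[134]=0$. Also $t=0$ if $q\ne0$. Next,
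$$\begin{aligned}
E_{36}&:\ a[126]+2p't+q[235]=0,\\
E_{46}&:\ b[136]+p[145]+q[245]=rt,\\
E_{56}&:\ (c+c's)[146]=p'[245]+r[235].
\end{aligned}$$

**Type $(2,1,1,1,2)$.** Here $de^7$ has the same form as $de^6$, and the two vectors $(p,q)$ are independent. Hence $t=0$ and $n_4=\pm e^5$. The three equations, for $e^6$ and for $e^7$, show that both coefficients $r$ vanish, that $\sum q^2=a^2$, and that $\sum p^2=b^2$. Then (1) gives
$$K=\rho_3-\rho_1-\rho_2=4a^2+b^2+c'^2,\qquad K=\rho_4-\rho_1-\rho_3=4b^2,$$
$$2K=\rho_6+\rho_7-\rho_1-\rho_2-2\rho_5=6a^2+5b^2+c'^2.$$
So $a=0$, a contradiction.

**Type $(2,1,1,1,1,1)$.** The $e^{125}$, $e^{134}$ and $e^{234}$ components of $d^2e^7=0$ force $q=q'=0$. They also exclude $e^{26}$ and $e^{35}$ from $de^7$. Thus
$$de^7=fe^{16}+ge^{25}+he^{34}+me^{24}+m'e^{23},\qquad f\ne0,\quad fp'=gc+ha,\quad fr=mb.$$
The weights are $(1,x,1+x,\dots,5+x)$. The coefficients $c',p',g,h$ vanish unless $x=2$; $r,m$ vanish unless $x=3$; and $m'$ vanishes unless $x=4$. If all seven vanish, $\mathfrak n$ is 123457A. Assume they do not. We have
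$$\begin{aligned}
E_{27}&:\ f[126]=ht,&E_{37}&:\ a[127]+f[136]+g[235]+mt=0,\\
E_{47}&:\ b[137]+f[146]+g[245]=m't,\quad&E_{57}&:\ (c+c's)[147]=m[245]+m'[235].
\end{aligned}$$
If $x\ne2$ or $t=0$, then $(n_2,n_3,n_4)=(\pm e^7,\pm e^6,\pm e^5)$.

*Case $x=4$.* The equations $E_{47},E_{57}$ give $t=s=0$, which is impossible.

*Case $x=3$.* The equation $E_{56}$ gives $s=0$, and then $E_{37}$ gives $|a|=|f\pm m|$. This fails for the nilsoliton
$$(12_{10},13_{21},14_{18},15_{16}+23_{21},16_{18}+24_{18}).$$

*Case $x=2$, $t=0$.* Here $\rho=(-4,-3,\dots,2)$. The equation $E_{46}$ gives $p^2=b^2$, so $p'^2=c'^2$. The values of $\rho_4+\rho_5$, $\rho_7$ and $\rho_3+\rho_6$ give $g^2+h^2=1$, $f^2=1$ and $a^2=h^2$. Thus $f^2=a^2+g^2$. But $E_{37}$ gives $|f|=|a\pm g|$, so $g=0$. Now $\rho_2,\rho_6,\rho_5$ give in turn $c'^2=1$, $b^2=1$ and $c=0$, a contradiction.

*Case $x=2$, $t\ne0$.* The equations $E_{27},E_{36}$ give $ah=-2fp'$. Hence $c',p',h\ne0$, and so $n_2^6\ne0$ and $n_3^5\ne0$. If $c+c's=0$, then $s\ne0$ and $E_{56}$ fails. So $E_{57}$ gives $n_4^7=0$. Orthogonality to $n_2$ gives $n_4=\pm e^5$, contradicting $n_3^5\ne0$.

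### 4.2 Types $(2,1,2,\dots)$

A singular value decomposition compatible with $D$ gives
$$de^3=ae^{12},\qquad de^4=be^{13},\qquad de^5=b'e^{23},$$
$$de^6=ce^{14}+c'e^{25}+pe^{15}+p'e^{24}+re^{13}+r'e^{23},$$
with $abb'\ne0$ and $pb'=p'b$. The equations $E_{24},E_{34},E_{35},E_{45}$ give $[123]=[124]=[125]=0$ and $b[135]=b'[234]$. Also
$$\begin{aligned}
E_{36}&:\ a[126]+c[134]+c'[235]+2p'[234]=0,\\
E_{46}&:\ b[136]=-c'[245]-p[145]+r[134]+r'[234],\\
E_{56}&:\ b'[236]=c[145]+p'[245]+r[135]+r'[235].
\end{aligned}$$

Complete $z=e^1\times e^2$ to an orthonormal basis $z,z'$ of $\langle e^6,e^7\rangle$. The space $H=\langle e^3,e^4,e^5,z'\rangle$ is the orthogonal complement of an associative plane. So $[i\xi z]=0$ for $i=1,2$ and $\xi\in H$. Moreover $\iota_1\varphi$ and $\iota_2\varphi$ restrict to orthogonal self-dual forms of norm $\sqrt2$ on $H$, suitably oriented. Thus, for one sign $\epsilon$, the vectors
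$$y_i=([i45],[i53],[i34])=\epsilon([i3z'],[i4z'],[i5z']),\qquad i=1,2,\tag{2}$$
are orthonormal.

**Type $(2,1,2,2)$.** Here $de^7$ has the same form as $de^6$. The conditions $\rho_{4k}=\rho_{5k}=0$ for $k=6,7$ remove all terms $r,r'$. The algebra is then determined by a pencil of real binary quadratic forms, and there are three such pencils up to equivalence. One gives 2457M. The other two have the nilsolitons
$$(12_4,13_7,23_7,14_4-25_4,14_4+25_4),\qquad(12_4,13_7,23_7,14_4-25_4,15_4+24_4).$$

Apply $E_{46},E_{56}$ with $z'$ in place of $e^6$. By (2) they form a homogeneous linear system for $[145],[245]$. Its determinant is $\pm(7+cc'-p^2)$, which is nonzero because $c^2+c'^2+2p^2=8$. So $[145]=[245]=0$, and
$$Y=\begin{pmatrix}[134]&[135]\\ [234]&[235]\end{pmatrix}$$
is orthogonal and symmetric.

By $E_{36},E_{37}$, the unit vector $-([126],[127])$ equals $(Y_{11}-Y_{22},\,Y_{11}+Y_{22})$ in the first algebra and $(Y_{11}-Y_{22},\,2Y_{12})$ in the second. This is possible only in the first algebra, with $Y_{11}=-Y_{22}=\pm\frac12$ and $z=\pm e^6$. Then $E_{67}$ gives $[147]=[257]$. By (2) this means $Y_{12}=0$, contradicting the orthogonality of $Y$.

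**Type $(2,1,2,1,1)$.** We may assume
$$de^7=fe^{16}+ge^{34}+g'e^{35}+L,\qquad L\in\langle e^1,e^2\rangle\wedge\langle e^3,e^4,e^5\rangle,$$
with $f\ne0$, $ga=fp'$, $g'a=fc'$ and $pc=pc'=0$.

Indeed, if $w_1\ne w_2$, this follows from the weights, after exchanging $e^1,e^2$ if necessary. In that case only one of $c,c',p$ is nonzero. If $w_1=w_2$, then $r=r'=0$ and $L=0$. A linear change of $e^1,e^2$ then gives the stated form in a nice basis, and (N2) applies.

We have
$$E_{17}:\ g[134]+g'[135]=0,\qquad E_{27}:\ a[126]=p'[234]+c'[235].$$

*Case $p\ne0$.* The weights give $r=r'=0$ and $L=me^{25}$. The equations $E_{17},E_{27},E_{36}$ give $[134]=[234]=[126]=[135]=0$. So $(n_2,n_3,n_4)=(\pm e^7,\pm e^6,\pm e^5)$. Then $E_{46},E_{37}$ give $p^2=b^2$ and $|f|=|a\pm m|$. The identity $\rho_4+\rho_5=\rho_3+\rho_6$ becomes $f^2=a^2+m^2$. Hence $m=0$, and $\mathfrak n$ is 12457H.

*Case $c'\ne0$.* The same three equations give
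$$[135]=[234]=0,\qquad a[126]=c'[235],\qquad c[134]=-2c'[235].$$
By (2), $[145][245]=0$.

If $c=0$, then $[126]=[235]=0$. So $z'=\pm e^6$, and (2) gives $[145]=0$ and $[156]=\pm1$. The weights give $L\in\mathbb Re^{14}$. Thus $E_{57}$ reads $f[156]=0$, a contradiction.

If $c\ne0$, then $w_1=w_2$. By $E_{46},E_{56}$ and (2), the vanishing of one of $[145],[245]$ implies that of the other. So both vanish, $|[134]|=|[235]|=1$, and $c^2=4c'^2$. Here $\rho=(-46,-46,-27,-8,-8,11,30)$, so
$$a^2+2c^2+f^2=a^2+2c'^2+g'^2=54,\qquad c^2+c'^2-f^2=11,\qquad f^2+g'^2=30.$$
Hence $4(a^2,c'^2,f^2,g'^2)=(91,13,21,99)$, contradicting $g'a=fc'$.

*Case $p=c'=0$.* Then $c\neq0$, $r=0$ and $[126]=[134]=0$. So $z'=\pm e^6$ and $[156]=0$. The weights and $\rho_{57}=0$ give $L=me^{25}+m'e^{15}+m''e^{24}$. The condition $\rho_{56}=0$ and Jacobi give
$$fm'=b'r',\qquad bm''=fr'+b'm'.$$

If $r'=0$, then $E_{46},E_{56}$ and (2) give $[145]=[245]=0$. Then $E_{47}$ gives $[146]=0$, so $y_1=0$.

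If $r'\ne0$, then $m''\ne0$, and $m=0$ by the weights. The equations $E_{57},E_{67}$ give $[245]=[246]=0$, so $[236]=[235]=0$. Then $E_{56}$ gives $[145]=0$, and $E_{46}$ gives $[234]=0$. So $y_2=0$.

Both conclusions contradict (2).

## 5. Step four with at least three generators

### 5.1 Two lemmas

In this subsection $\mathfrak n$ has step four and a homogeneous basis with $de^3=ae^{12}\neq0$ and $de^4=0$. Put
$$V=\langle e^1,e^2\rangle,\qquad P=\langle e^3,e^4\rangle,\qquad Z=\langle e^5,e^6\rangle.$$

**Lemma 4.** *Suppose that $dZ\subset V\wedge P$ and $de^7=B+he^{34}+N$, with $B\in V\wedge Z$ and $N\in V\wedge P$. Suppose also that $\varphi$ vanishes on $V\oplus P$, and that $Z$ and $P$ do not have the same pair of weights. Then $\mathfrak n$ is one of $\mathfrak n_{16},\mathfrak n_{20},\mathfrak n_{23}$, 2357A, 2357C, 2457A.*

*Proof.* The equations $E_{35},E_{36}$ give $n_2=\pm e^7$. Hence $V\times P\subset Z$ and $V\times Z\subset P$. The equations $E_{k7}$ for $3\le k\le6$ say
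$$B^\times=\pm ae^3,\qquad N^\times=0.$$
In particular $B\ne0$, and the $2\times2$ matrix $N$ is zero or invertible.

*The matrix $B$ is not invertible.* Suppose it is. Then $N=0$, since otherwise $Z$ and $P$ would both have the weights $w_7-w_1$ and $w_7-w_2$.

Write $d\zeta=A\zeta\wedge e^3+C\zeta\wedge e^4$ for $\zeta\in Z$, with $A,C:Z\to V$. We have $A\ne0$ because the step is four. Put $F=|B|^2$ and $\sigma=a^2-h^2$. By (1),
$$K=\rho_3-\rho_1-\rho_2=3a^2-h^2+|C|^2+F,$$
$$K=\rho_7-\tfrac12(\rho_1+\rho_2+\rho_5+\rho_6)=a^2+h^2+2F.$$
So $F-|C|^2=2\sigma$. If $h\ne0$, then $K=\rho_7-\rho_3-\rho_4$ gives $4\sigma=|A|^2$. Thus $\sigma>0$ whether or not $h=0$.

Jacobi and Cauchy–Schwarz give $a^2h^2\le F|C|^2$. Hence
$$a^2(a^2-\sigma)\le F(F-2\sigma)<F(F-\sigma).$$
Since $a^2,F\ge\sigma$, we obtain $a^2<F$.

Identify $V$ with $Z$ by $v\mapsto v\times e^3$. The equation $B^\times=\pm ae^3$ says that $B$ is symmetric with trace $\pm a$. Since $0<a^2<F$, its eigenvalues have opposite signs and different absolute values. So in suitable orthonormal bases,
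$$B=fe^{15}+ge^{26},\qquad f>g>0,\qquad|a|=f-g.$$
These bases are homogeneous, because $D$ commutes with $BB^T$ and $B^TB$.

Put $\xi=\iota_2de^5$ and $\eta=\iota_1de^6$. Jacobi gives $f\xi-g\eta=ahe^4$. The identity $\rho_1+\rho_5=\rho_2+\rho_6$ gives $|\xi|^2-|\eta|^2=f^2-g^2$. Therefore
$$a^2h^2\ge(f|\xi|-g|\eta|)^2\ge(f^2-g^2)(|\xi|^2-|\eta|^2)=a^2(f+g)^2>a^4.$$
This contradicts $\sigma>0$.

*So $B$ has rank one.* Choose homogeneous bases with $B=fe^{15}$. Then $f^2=a^2$, $n_3=\pm e^5$ and $n_4=\pm e^6$. By Jacobi,
$$de^5=be^{13}+b'e^{14}+ce^{24},\qquad de^6=pe^{13}+qe^{23}+p'e^{14}+q'e^{24},$$
with $c^2=h^2$. Since the step is four, $b\ne0$. The weights exclude $e^{13}$ from $N$, and $\rho_{45}=0$ excludes $e^{14}$. So $N$ is not invertible, and $N=0$.

The equation $E_{56}$ gives $|p|=|b'\pm q'|$. The identity $\rho_3+\rho_5=\rho_2+\rho_7$ gives $p^2=b'^2+q'^2$. Hence $b'q'=0$. The conditions $\rho_{12}=\rho_{56}=0$ read
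$$b'c+pq+p'q'=0,\qquad bp+b'p'+cq'=0.$$

If $b'\ne0$, then $p'^2=b^2$ and $q^2=c^2$. So $\rho_3-\rho_4=a^2$, although $w_3=w_4$. This is impossible.

If $q'\ne0$, then $c^2=b^2$ and $q^2=p'^2$. So $\rho_2-\rho_1=f^2$, and $w_1\ne w_2$. As $p\neq0$, this forces $q=p'=0$. The algebra is 2357A.

Finally let $b'=q'=p=0$. If $p'=0$, we obtain $\mathfrak n_{16},\mathfrak n_{20},\mathfrak n_{23}$ or 2357C, according to which of $c,q$ vanish. If $p'\ne0$, then $\rho_5-\rho_2=2(\rho_6-\rho_4)$ gives
$$b^2=q^2+2c^2+4p'^2.$$
If $q\ne0$, then $\rho_1+\rho_6=\rho_2+\rho_5$ would give $q^2=b^2$. So $q=0$. If $c\ne0$, then $\rho_1+\rho_3=\rho_2+\rho_4$ would give $c^2=b^2$. So $c=0$, and the algebra is 2457A. ∎

**Lemma 5.** *Suppose*
$$de^5=e^1\wedge u,\qquad de^6=e^1\wedge u'+qe^{24},\qquad de^7=fe^{15}+e^2\wedge\nu,$$
*where $u=be^3+b'e^4$, $u'\in P$, $\nu=me^3+m''e^4$ and $bf\ne0$. Suppose that $de^6$ is zero or independent of $de^5$. Then $\mathfrak n$ is $\mathfrak n_{16}$ or 2457A.*

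*Proof.* By $E_{34},E_{25},E_{45}$, Lemma 2 applies. The equations $E_{35},E_{36},E_{47},E_{37}$ read
$$n_2^5=0,\qquad an_2^6=-qt,\qquad fn_4^5=mt,\qquad an_2^7+fn_3^5+m''t=0.\tag{3}$$

Suppose $q\ne0$. Replace $e^3$ by $u$. Then adjust $e^6$ and $e^2$ so that $de^6=e^{24}$, and adjust $e^5$ and $e^7$ to remove $e^{13},e^{14},e^{24}$ from $de^7$. The algebra becomes one of the two with nilsolitons
$$(12_3,0,13_7,24_6,15_6),\qquad(12_3,0,13_6,24_5,15_5+23).$$
For these, (3) gives $a^2-f^2=(q^2-m^2)t^2\ge0$, which is false.

So $q=0$. If $\nu=0$, we have the stated algebras. Suppose $\nu\ne0$. We have $n_2=\pm e^7$, and $E_{57},E_{67}$ give $s(mn_4-m''n_3)=0$. So $s=0$, and (3) yields
$$f^2=m^2+(a\pm m'')^2.\tag{4}$$

Suppose $w_3\ne w_4$. Then $b'=0$, $u'\in\mathbb Re^4$ and $mm''=0$. The identity $\rho_3+\rho_5=\rho_2+\rho_7$ gives $2(a^2-f^2)=m^2$. With (4), this forces $m=0$ and $m''^2=4f^2$. But $\rho_1+\rho_5=\rho_2+\rho_4$ gives $m''^2=f^2$.

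Suppose $w_3=w_4$. The weights are $(1,2,3,3,4,4,5)$, with the sixth omitted when $de^6=0$. Solving (1) gives:

| | $\rho$ | $a^2=\lvert\nu\rvert^2$ | $f^2$ | $\lvert u\rvert^2$ | $\lvert u'\rvert^2$ |
|---|---|---|---|---|---|
| $de^6\ne0$ | $(-29,-18,-7,-7,4,4,15)$ | 9 | 6 | 10 | 4 |
| $de^6=0$ | $(-23,-14,-5,-5,4,0,13)$ | 7 | 6 | 10 | 0 |

The condition $\rho_{56}=0$ gives $u\perp u'$. On $P$, the tensor (1) is
$$a^2e^3\otimes e^3-\nu\otimes\nu-u\otimes u-u'\otimes u',$$
and it is scalar. The first two terms together have eigenvalues $\pm|am''|$. So $2|am''|=|u|^2-|u'|^2$. Now (4) reads $6=18\pm6$ or $6=14\pm10$, a contradiction. ∎

### 5.2 Type $(3,1,2,1)$

Take $U_1=\langle e^1,e^2,e^4\rangle$, $U_2=\langle e^3\rangle$ and $U_3=Z$. Then $d\zeta=A\zeta\wedge e^3+C\zeta\wedge e^4$ for $\zeta\in Z$, with $A$ invertible. So both weights of $Z$ exceed $w_3$. Jacobi excludes $e^4\wedge Z$ from $de^7$.

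The equations $E_{34}$ and $E_{ik}$, for $i=1,2,4$ and $k=5,6$, show that $\varphi$ vanishes on $V\oplus P$. Lemma 4 applies.

### 5.3 Type $(3,2,1,1)$

Let $U_3=\langle e^5\rangle$ and $U_4=\langle e^7\rangle$. Choose bases $\xi_0,\xi_1,\xi_2$ of $U_1$ and $\alpha_1,\alpha_2$ of $U_2$ with $d\alpha_i=\xi_0\wedge\xi_i$.

The leading part of $de^5$ is closed. So it has the form $\theta=\xi_0\wedge\alpha+\sum Q_{ij}\xi_i\wedge\alpha_j$, with $\alpha\in U_2$ and $Q$ symmetric. The leading part of $de^7$ is $\xi\wedge e^5+\mu\alpha_1\wedge\alpha_2$ with $\xi\ne0$. Jacobi gives
$$\xi\wedge\theta=\mu\,\xi_0\wedge(\xi_1\wedge\alpha_2-\xi_2\wedge\alpha_1).$$
If $\mu\ne0$, then $\xi\in\mathbb R\xi_0$ and $Q$ is nonzero and skew, which is impossible. So $\mu=0$ and $\xi$ divides $\theta$.

Hence there is a homogeneous basis with $de^4=0$ and
$$de^3=ae^{12},\qquad de^5=be^{13}+b'e^{14}+ce^{24},\qquad de^6=pe^{14}+qe^{24}+\lambda e^{12},$$
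$$de^7=fe^{15}+g'e^{16}+ge^{26}+ke^{46}+he^{34}+me^{23}+m''e^{24}.$$
Here $abf\ne0$ and $(p,q)\ne0$. A term $e^{14}$ in $de^7$ is excluded by $\rho_{45}=0$.

Put $(w_1,w_2,w_4)=(1,x,y)$, so that $(w_3,w_5,w_7)=(1+x,2+x,3+x)$. By $E_{34},E_{25},E_{45}$, Lemma 2 applies. The equations $E_{35},E_{36},E_{17}$ read
$$an_2^5=-ct,\qquad an_2^6=-qt,\qquad gn_2^6+kn_4^6=0.\tag{5}$$

**Case $k\ne0$, $q=0$.** Then $y=1+x/2$, so $g'=0$. The condition $\rho_{26}=0$ gives $m''=0$. By (5), $n_3=\pm e^6$. Then $E_{37}$ gives $[127]=0$, so $n_4=\pm e^7$. But $E_{67}$ reads $p[147]=0$, a contradiction.

**Case $k\ne0$, $q\ne0$.** Then $y=3/2$, so $c=\lambda=g'=h=m''=0$. The conditions $\rho_{34}=\rho_{24}=\rho_{12}=0$ give $b'=g=p=0$.

By (5), $n_2^5=n_4^6=0$. The equations $E_{27},E_{56}$ read $sn_3^6=0$ and $bn_3^6=-qsn_3^5$. So $n_3^6=sn_3^5=0$ and $n_2=\pm e^6$. Then $E_{37}$ reads $fn_3^5=ksn_2^6$, which gives $s=n_3^5=0$. Thus $n_3=\pm e^7$ and $n_4=\pm e^5$. But $E_{57}$ now reads $b[137]=0$.

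**Case $k=0$.** We first show $\lambda=0$. The condition $\rho_{36}=0$ reads $a\lambda=gm$. So $\lambda\ne0$ forces $x=2$ and $w_6=3$. There are two possibilities.

- If $p=0$ and $y=1$, then $\rho_{14}=\lambda q\ne0$.
- If $q=0$ and $y=2$, then $\rho_{24}=0$ gives $\lambda p=mh$. So $(\lambda,g,h)=\mu(m,a,p)$ for some $\mu$. Now $\rho_2=\rho_4$ gives $p^2=a^2+m^2$. Hence $\rho_6-\rho_3=b^2+2(1+\mu^2)m^2>0$, although $w_6=w_3$.

Both are impossible, so $\lambda=0$.

Since $w_5>w_3$ and $w_6>w_4$, Lemma 4 applies if $t=0$. Let $t\ne0$. By (5), $E_{27}$ and Jacobi,
$$gq=0,\qquad fc+g'q=-ah,\qquad gp=-2ah.$$
If $g=0$, then $h=0$. Rotate $Z$ so that the new $e^5$ is proportional to $fe^5+g'e^6$. Then Lemma 5 applies.

If $g\ne0$, then $q=m=0$, $h\neq0$, $y=2$ and $m''=0$. Adding a multiple of $e^1$ to $e^2$, and of $e^4$ to $e^3$, removes $g'$ and $b'$. This leaves a single algebra, whose nilsoliton is
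$$(12_{45},0,13_{68}+24_{28},14_{63},15_{45}+26_{80}-34_{28}).$$
In this basis $f=a$ and $h=-c$. By (5) and $E_{67}$, $n_2^6=n_4^7=0$ and $n_2^5\ne0$. So in the coordinates $e^5,e^6,e^7$,
$$n_2=(\alpha,0,\beta),\qquad n_3=\eta(-\beta,0,\alpha),\qquad n_4=(0,\epsilon,0),$$
where $\alpha=-ct/a$ and $\epsilon,\eta=\pm1$. The equations $E_{37},E_{57}$ become
$$a(1-\eta)\beta+gs\epsilon=0,\qquad(b-cs)\eta\alpha+cs\alpha+g\epsilon\eta t\beta=0.$$
If $\eta=1$, they give $s=0$ and $b^2c^2=g^2(a^2-c^2)$, that is, $1904=1360$. If $\eta=-1$, they give $2bc=(4c^2-g^2)s=32s$, so $|s|>1$. Both are impossible.

### 5.4 Type $(4,1,1,1)$

Take $U_1=\langle e^1,e^2,e^4,e^6\rangle$. Jacobi and $\rho_{45}=\rho_{56}=0$ give, for a suitable choice of $e^4,e^6$,
$$de^3=ae^{12},\qquad de^5=e^1\wedge u+ce^{24},\qquad de^7=fe^{15}+e^2\wedge\nu+v\wedge e^4.$$
Here $u,\nu\in\langle e^3,e^4,e^6\rangle$, the $e^3$ component of $u$ is nonzero, $v=he^3-ke^6$, and $fc=ah$. The equations $E_{34},E_{36},E_{25},E_{45},E_{17},E_{56}$ give
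$$[123]=[124]=[126]=[1u4]=[1v4]=0,\qquad[1u6]=-c[246].$$

**Suppose $u,v,e^4$ are dependent.** Replacing $e^3$ by $u$ makes $v\wedge e^4$ a multiple of $e^{34}$.

If $c\ne0$, then $w_4=2w_1$, while $\nu$ has weight $3w_1$. Adding a multiple of $e^2$ to $e^4$ therefore makes $\nu$ a multiple of $e^6$. The basis is now nice, and by (N2) we may take it orthonormal. Then $[134]=0$. The equations $E_{35},E_{27}$ give $a[125]=-ct$ and $f[125]=ht$, so $t=0$. Since $w_5>w_3,w_4$, Lemma 4 applies.

If $c=0$, then $v=0$ and $\mathfrak n$ has a direct factor $\mathbb R$. By (N3) we may choose the normal form so that $e^6$ occurs in no differential. Then either the preceding paragraph or Lemma 5 applies.

**Suppose $u,v,e^4$ are independent.** Then $w_6=w_3$ and $[134]=[146]=0$. If $c=0$, also $[136]=0$, contradicting Lemma 3(2) for the indices $2,3,4,6$. So $c\ne0$.

If $\nu\ne0$, the weights are $(1,2,3,2,4,3,5)$, and $\rho=(-12,-7,-2,-7,3,-2,8)$. The value of $\rho_1+\rho_3+\rho_6+\rho_7$ gives $|u|^2=4$. Then $\rho_5-\rho_1$ gives $a^2+c^2=7$. So $\rho_2=-7-|\nu|^2$, a contradiction.

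Hence $\nu=0$. This leaves a single algebra, whose nilsoliton is
$$(12_4,0,13_3+16+24_3,0,15_4+34_3+46).$$
Here $E_{47}$ gives $[145]=0$. So $n_4=\pm e^7$, $n_2=\pm e^5$ and $n_3=\pm e^6$. The equation $E_{56}$ gives $|s|=1$, so $t=0$. Then $E_{35}$ reads $2[125]=-[136]$, which is impossible.

## 6. Type $(3,1,1,1,1)$

We have $de^3=ae^{12}$, $de^4=0$ and
$$de^5=e^1\wedge u+ce^{24},\qquad de^6=fe^{15}+he^{34}+e^2\wedge\nu+m'e^{14},$$
$$de^7=re^{16}+r'e^{26}+r''e^{35}+ke^{45}+ge^{25}+h'e^{34}+\ell'e^{23}+\ell e^{24}+je^{14}.$$
Here $u=be^3+b'e^4$, $\nu=me^3+m''e^4$, $abf\ne0$ and $(r,r')\ne0$. Jacobi excludes $e^{46}$ and gives
$$fc=ah,\qquad ar''=-fr',\qquad r'h=0,\qquad kb=r''b'-rh,$$
$$gb=rm,\qquad ah'=rm''-r'm'-gb'.$$

Put $(w_1,w_2,w_4)=(1,x,y)$, so that $(w_3,w_5,w_6)=(1+x,2+x,3+x)$. Put $\Delta=bm''-b'm$ and $\hat u=u/|u|$. Note that $\Delta\ne0$ forces $y=3$.

By $E_{34},E_{25},E_{45}$, Lemma 2 applies. The equations $E_{35},E_{26}$ give $[125]=ct=0$, so $[345]=0$. Also
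$$\begin{aligned}
E_{36}&:\ a[126]+f[135]+m''t=0,\\
E_{46}&:\ f[145]=mt,\\
E_{56}&:\ [1u6]+c[246]=[2\nu5]+m'[145].
\end{aligned}$$
The first two give
$$f[1u5]=-ab[126]-\Delta t.\tag{6}$$

### 6.1 The case $c\ne0$

Then $t=0$, $y=2$ and $r'=r''=0$. The weights give $m'=m''=h'=\ell=j=0$.

The equation $E_{46}$ gives $n_3=\pm e^5$. Then $E_{37}$ gives $[127]=0$, so $n_2=\pm e^6$ and $n_4=\pm e^7$. Now $E_{36},E_{27},E_{47},E_{57}$ give, respectively,
$$f^2=a^2,\qquad k^2=r^2,\qquad g=0,\qquad b'=0.$$
By Jacobi, $m=0$ and $b^2=c^2=h^2$. If $\ell'=0$, the algebra is 12357A.

If $\ell'\ne0$, then $x=3$ and $\rho=(-4,-2,-1,-3,0,1,2)$. The values of $\rho_1,\rho_4,\rho_6$ give $a^2=b^2=r^2=1$. Then $\rho_7=2+\ell'^2$, a contradiction.

### 6.2 The case $c=0$, $r'\ne0$

We may assume
$$m'=0,\qquad de^7=r'e^{26}+\lambda u\wedge e^5+je^{14},\qquad\lambda=-r'f/(ab).$$
If $(x,y)=(2,3)$, this follows from the weights. Otherwise $mm''=0$. In that case replace $e^3$ by $u$ and $e^2$ by $re^1+r'e^2$, and add multiples of $e^4$ to $e^5$ and $e^6$. These weight-preserving changes make $b'=r=m'=\ell=0$. Jacobi and the weights then give the stated form in a nice basis, and (N2) applies.

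By $E_{17}$ and (6),
$$2f[1u5]=2ab[126]=-\Delta t.\tag{7}$$
The equation $E_{27}$ gives $[2u5]=0$.

Suppose $s\ne0$. Since $[125]=[2u5]=0$, Lemma 2 gives $e^1\times\hat u=\pm e^5$. So $\Delta\ne0$ by (7). But $E_{56}$ gives $0=[2\nu5]=\pm s\Delta/|u|$, a contradiction.

So $s=0$. Then $E_{37}$ gives $n_2=\pm e^6$. The equation $E_{67}$ gives $[u56]=0$, so $[1u7]=0$. Again $e^1\times\hat u=\pm e^5$. By (7), $|\Delta|=2|f||u|=2|ab|$. Hence $|\nu|\ge2|f|$ and $\lambda^2|u|^2=r'^2$.

Since $y=3$, we have $\rho_1+\rho_5=\rho_2+\rho_4$. This gives
$$|\nu|^2=2f^2+j^2+\rho_4\le2f^2,$$
because $\rho_4\le-j^2$. This is a contradiction.

### 6.3 The case $c=r'=0$

Now $r\neq0$, $r''=k=0$ and $abh'=r\Delta$. The condition $\rho_{46}=0$ gives $j=0$. The conditions $\rho_{45}=\rho_{24}=0$ read
$$fm'+g\ell=0,\qquad h'\ell'=0.\tag{8}$$
By $E_{27}$ and (6),
$$ab[126]=\Delta t,\qquad f[1u5]=-2\Delta t.\tag{9}$$
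If $t=0$, then $E_{36},E_{46}$ give $n_2^5=n_3^5=n_4^5=0$. So $t\ne0$.

**Suppose $\Delta\ne0$.** Then $y=3$, so $\ell=0$. By (8), $m'=\ell'=0$. The equation $E_{57}$ gives $[1u7]=0$. Since $n_2^5=0$ and $n_2^6\ne0$, orthogonality gives $e^1\times\hat u=\pm e^5$. Then $E_{56}$ gives $s=0$, and $E_{47}$ gives $[146]=0$. So $n_2=\pm e^6$. By (9),
$$f^2|u|^2=4a^2b^2,\qquad h'^2=r^2.$$

If $x\ne2$, then $b'=m=g=0$, so $f^2=4a^2$. But $\rho_3+\rho_5=\rho_2+\rho_6$ gives $f^2=a^2$.

If $x=2$, then $\rho=(-19,-13,-7,-7,-1,5,11)$. Solving (1) gives
$$g^2=11-2r^2,\quad f^2=4,\quad a^2=1+r^2,\quad|u|^2=14-2r^2,\quad b^2+m^2=8.$$
By $E_{46}$, $m^2\le4\le b^2$. Then $gb=rm$ gives $g^2\le r^2$, so $r^2\ge11/3$. Hence $|u|^2=a^2b^2\ge56/3>14$, a contradiction.

**Suppose $\Delta=0$.** By (9), $n_2=\pm e^7$ and $e^1\times\hat u=\pm e^6$. So $[145]=\pm b/|u|\ne0$. The equation $E_{46}$ gives $m\ne0$. Hence $g\ne0$, $x=2$ and $\ell'=0$.

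The equation $E_{67}$ reads $g[256]+\ell[246]=0$, and $|[256]|=|t|\ne0$. Therefore $\ell\ne0$, $y=4$ and $b'=m''=0$. Now $E_{46},E_{67}$ give
$$t^2=\frac{f^2}{m^2}=\frac{\ell^2}{g^2+\ell^2}.\tag{10}$$

The weights are $(1,2,3,4,4,5,6)$, so $\rho=(-82,-57,-32,-7,-7,18,43)$. Put $T=f^2+g^2$. By (1) and (8),
$$b^2=T-7,\quad m^2=54-T,\quad r^2=55-T,\quad g^2+\ell^2=T-12,\quad\ell^2=7f^2/T.$$
These give $g^2b^2=T(T-19)$. The relation $gb=rm$ then gives $T=33$. So $m^2=21$ and $13(f^2,g^2,\ell^2)=(198,231,42)$. Equation (10) reads $66/91=2/13$, which is false.

All eight types have now been treated, and Theorem A is proved. ∎

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* A real Lie algebra with $(\mathrm{ad}X)^2=0$ for all $X$ has step at most two. So we can choose $X\notin[\mathfrak n,\mathfrak n]$ with $(\mathrm{ad}X)^2\ne0$. Let $\mathfrak h$ be a codimension-one ideal not containing $X$.

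The nilpotent operator $\mathrm{ad}X|_{\mathfrak h}$ has a Jordan block of size at least three. Hence the closure of its conjugacy class contains the Jordan type $(3,1,1,1)$. That type acts on $\Lambda^2\mathfrak h^*$ with rank 8, so $\mathrm{ad}X$ acts with rank at least 8. This action is $\beta\mapsto\iota_Xd\beta$. Therefore $\dim d(\Lambda^2\mathfrak n^*)\ge8$.

As in Lemma 1, the closed 4-forms are the annihilator of the exact 3-forms. So they form a space of dimension at most $35-8=27$. The metric is a smooth function of the 4-form $*\varphi$, and the space of metrics has dimension 28. The induced metrics therefore have measure zero. The last assertion follows from [BMR, Theorem 1.1]. ∎

*Proof of Corollary C.* The G₂-structures inducing a product metric on $\mathfrak h\oplus\mathbb R$ correspond to the SU(3)-structures inducing the metric of $\mathfrak h$, through $*\varphi=\frac12\omega^2+\psi_-\wedge e^7$. Such a G₂-structure is coclosed exactly when the SU(3)-structure is half-flat. Apply (N3), Theorem A and the 2-step result of [BFF]. ∎
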